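\documentclass[aps,pra,notitlepage,onecolumn,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Instability and stabilization of cusp solitons under a topological nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Leykam recently proposed a nonlinear Schr\"odinger equation whose interaction energy is the total persistence of the intensity, and found robust cusp solitons in simulations. We determine all ground states of this model and their nonlinear stability, both for the ideal sign response and for its regularization of width $w$. For the ideal response the ground state is infinitely degenerate: every persistence barcode of the right total length occurs. Exact energy-conserving solutions convert any ground state into any other, to arbitrary accuracy, so the cusp soliton is orbitally unstable. Any $w>0$ reverses both conclusions. A ground state then exists exactly when the power reaches a threshold proportional to $w$. It is unique, is given by a quadrature, has a true corner, and is orbitally stable among all solutions that conserve power and energy. As $w\to0$ it converges to the exponential cusp, and the energy needed to split it vanishes like $w\ln(1/w)$.
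\end{abstract}

\maketitle

{\bf A medium that responds only to the peaks and dips of a wave can bind the wave into a sharply pointed soliton. Because the binding energy is a topological quantity, one might expect this soliton to be especially well protected. We show that in the ideal medium it is not. Infinitely many other shapes have exactly the same energy, and an arbitrarily small disturbance can turn the soliton into any of them. Protection appears once the response of the medium is slightly smoothed. The smoothing singles out one soliton, leaves its tip sharp, and makes it stable.}

\section{Introduction}

Nonlinear Schr\"odinger equations (NLSEs) containing derivatives of the intensity describe weakly nonlocal optical media and plasma waves~\cite{KB,KBRW,PG}. Variational stability theorems are known for standing waves and dark solitons of such equations~\cite{CJS,dLLQ,LQ}. Cusped waves have been classified in the weakly nonlocal model~\cite{dLLQ} and characterized variationally in a model with intensity-dependent dispersion~\cite{PRK}.

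Cao and Leykam~\cite{CL} introduced a response that depends only on the sign of the intensity gradient, and identified its energy with a summary statistic of persistent homology. They obtained an exponential cusp soliton from an ansatz. Simulating a regularized response, they reported robust cusps and flat-top beams free of modulational instability. Their evidence that the cusp is a ground state and is stable is numerical, and we know of no later work that decides either question. The theorems cited above concern other nonlinearities and do not cover this energy, which is not convex in the gradient.

Here we decide both questions. The cusp of the ideal model is one of infinitely many ground states (Theorem~\ref{th:gs}), all of which are unstable (Theorem~\ref{th:inst}). The instability of the cusp persists on a lattice and in every dimension. The regularized model has a unique, stable, cusped ground state above a sharp power threshold (Theorem~\ref{th:reg}).

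We use several classical ideas. Completing a square in the energy is Bogomolny's method~\cite{Bog}, applied to the cubic NLSE in Ref.~\cite{OR}. Sawtooth minimizers are familiar from nonconvex elasticity~\cite{Eri}, and bounding an energy level by level is standard for phase boundaries~\cite{Mod}. The passage from compactness to stability follows Cazenave and Lions~\cite{CaLi}, and our slope condition is that of Vakhitov and Kolokolov~\cite{VK}.

Section II defines the model and the notion of stability. Section III classifies the ideal ground states by their barcodes. Section IV treats the instability, flat-top beams and the regularized model. Section V states the limits of the results. The Appendix contains the technical proofs.

\section{Model}

Write $I=|\psi|^2$, and let a prime denote the derivative of a function with respect to its argument ($x$, for fields). The model of Ref.~\cite{CL} is
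\begin{equation}
i\partial_t\psi=-\psi''+\alpha\sigma'\psi,\qquad
\sigma=\begin{cases}\sgn I',& w=0,\\ \tanh(I'/w),& w>0.\end{cases}
\label{eq:nlse}
\end{equation}
The power is $M=\int I\,dx$ and the energies are
\begin{equation}
E_0=\int\big(|\psi'|^2-\alpha|I'|\big)dx,\qquad
E_w=\int\Big(|\psi'|^2-\alpha w\ln\cosh\frac{I'}{w}\Big)dx .
\end{equation}
We work in the space $H^1(\mathbb R)$, with norm $\|\psi\|^2=\int(|\psi|^2+|\psi'|^2)dx$. A \emph{ground state} minimizes the energy at fixed $M>0$. For $\alpha\le0$ the energy is positive and tends to zero as a beam is spread out, so there is no ground state. We therefore take $\alpha>0$.

Since $\sigma$ jumps at a cusp, Eq.~\eqref{eq:nlse} must be read in weak form. A \emph{solution} is a continuous curve $\psi(t)$ in $H^1$ such that
\begin{equation}
i\frac{d}{dt}\int\chi^*\psi\,dx=\int\big[\chi^{*\prime}\psi'-\alpha\sigma(\chi^*\psi)'\big]dx
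\qquad\text{for all }\chi\in H^1 .
\label{eq:weak}
\end{equation}
It is \emph{conservative} if its power and energy are constant. All solutions that we construct have $I'\neq0$ almost everywhere, so the value of $\sgn0$ plays no role.

A stationary profile $\phi$ is \emph{orbitally stable} if for each $\varepsilon>0$ there is a $\delta>0$ with the following property: every conservative solution with $\|\psi(0)-\phi\|<\delta$ satisfies
\begin{equation}
\inf_{\vartheta,\,x_0}\|\psi(t)-e^{i\vartheta}\phi(\cdot-x_0)\|<\varepsilon
\end{equation}
for as long as it exists. Otherwise $\phi$ is orbitally unstable. We use this same definition for $w=0$ and $w>0$.

\section{Topological perspective}

Let $\rho=|\psi|$. Put $j=\mathrm{Im}(\psi^*\psi')/\rho$ where $\rho>0$, and $j=0$ elsewhere. Almost everywhere $|\psi'|^2=\rho'^2+j^2$ and $|I'|=2\rho|\rho'|$, so
\begin{equation}
E_0+\alpha^2M=\int\big[(|\rho'|-\alpha\rho)^2+j^2\big]dx .
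\label{eq:square}
\end{equation}
The right-hand side vanishes exactly when $|\rho'|=\alpha\rho$ and $j=0$. By Gr\"onwall's inequality, such a $\rho$ cannot vanish at one point without vanishing everywhere. Hence $\rho>0$ and the phase is constant. Up to that phase, $\psi$ equals
\begin{equation}
\phi(x)=A\exp\Big(\alpha\int_0^x\sigma(z)\,dz\Big),\qquad\sigma(z)\in\{+1,-1\}.
\label{eq:saw}
\end{equation}
Conversely, $\sigma$ may be any measurable sign pattern for which $\phi$ is square integrable. For a fixed pattern, the right-hand side of Eq.~\eqref{eq:weak} factorizes as
\begin{equation}
\int\big[(\chi'-\alpha\sigma\chi)^*(\psi'-\alpha\sigma\psi)-\alpha^2\chi^*\psi\big]dx .
\label{eq:factor}
\end{equation}
Since $\phi'=\alpha\sigma\phi$, each $e^{i\alpha^2t}\phi$ is a solution.

To describe these states topologically, follow the components of $\{I>c\}$ as $c$ decreases to zero. A component appears at a local maximum of height $d_i$ and merges into an older one at a local minimum of height $b_i$. The intervals $(b_i,d_i)$ form the barcode. If a positive localized intensity has finitely many bars, they can be labelled so that
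\begin{equation}
0=b_1<b_i<d_i\le d_1\qquad(i\ge2).
\label{eq:bars}
\end{equation}
They satisfy $\int|I'|dx=2\sum_i(d_i-b_i)$~\cite{CL,BK}. For a ground state $|I'|=2\alpha I$, so the total length of the bars is $\alpha M$.

This is the only constraint. Given bars obeying Eq.~\eqref{eq:bars}, order them so that $b_2\ge b_3\ge\cdots$. Let $I$ run through the values $0,d_1,b_2,d_2,b_3,d_3,\dots,0$ along exponentials of rate $\pm2\alpha$. The peak $d_i$ then joins the component of $d_1$ at level $b_i$, so the barcode is the prescribed one. (Functions on an interval that share a barcode are enumerated in Ref.~\cite{Cur}.) We have proved the following.

\begin{theorem}\label{th:gs}
For $w=0$ the minimum energy is $-\alpha^2M$. Up to a constant phase, the ground states are exactly the square-integrable functions~\eqref{eq:saw}. A finite barcode of the form~\eqref{eq:bars} belongs to a ground state of power $M$ if and only if $\sum_i(d_i-b_i)=\alpha M$.
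\end{theorem}

The cusp $\sqrt{\alpha M}\,e^{-\alpha|x|}$ of Ref.~\cite{CL} is the ground state with one bar.

\section{Dynamics}

\subsection{Instability of the ideal cusp}

Degeneracy alone does not imply instability, because the dynamics need not connect different ground states. We now construct solutions that do.

\begin{theorem}\label{th:inst}
Let $w=0$, let $\phi_A,\phi_B$ be positive ground states of equal power, and let $\varepsilon>0$. There exist $T,D>0$, a real function $\vartheta$ with $\vartheta(0)=0$, and a conservative solution such that
\begin{equation}
\Big\|\psi(t)-e^{i\vartheta(t)}\Big[\cos\frac{\pi t}{2T}\,\phi_A+i\sin\frac{\pi t}{2T}\,\phi_B(\cdot-D)\Big]\Big\|<\varepsilon
\qquad(0\le t\le T).
\label{eq:rabi}
\end{equation}
In particular every ground state, including the cusp soliton, is orbitally unstable.
\end{theorem}

The key observation is that Eq.~\eqref{eq:nlse} is exactly linear as long as the sign pattern of $I'$ does not change. We let power tunnel between two profiles through a faint sawtooth neck. If the neck is long enough, a large change in the ratio of the two amplitudes alters no sign.

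For $w=0$ the equation is invariant under rescaling $\psi$, so take $M=1$. We may assume that $\phi_A$ and $\phi_B$ have finitely many cusps, because such ground states are dense among all ground states. Indeed, one can approximate $\sigma$ in $L^1$ on a large interval by a step function with values $\pm1$, attach decaying exponential tails, and normalize.

Let $L$ be a large even integer and $a=1/L$. Build a new ground state $\phi$ from three pieces:
\begin{enumerate}
\item Follow $\phi_A$ until its right tail falls to the level $a$.
\item Continue with a neck of length $L$, on which $\sigma$ is $+1$ and $-1$ on alternate unit intervals, so that $a\le\phi\le ae^{\alpha}$.
\item Continue with $\phi_B^D=\phi_B(\cdot-D)$, starting where its left tail has the level $a$. This fixes $D$.
\end{enumerate}
Freeze the sign pattern $\sigma$ of $\phi$ and set $\psi=e^{i\alpha^2t}\phi g$. By Eq.~\eqref{eq:factor}, the frozen equation is
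\begin{equation}
i\partial_tg=\mathcal Lg,\qquad\mathcal Lg=-\phi^{-2}(\phi^2g')' .
\end{equation}
Constants have eigenvalue zero. The next eigenfunction is described by the following lemma, proved in Appendix~\ref{app:mode}. Throughout, $C$ denotes constants independent of $L$.

\begin{lemma}\label{lem:mode}
For large $L$, $\mathcal L$ has an eigenvalue $\lambda>0$ with a real $C^1$ eigenfunction $f$ satisfying
\begin{equation}
|f'|\le\frac CL\max(1,|f|)\quad\text{on }\mathbb R .
\label{eq:slope}
\end{equation}
As $L\to\infty$, both $\|\phi-\phi_A-\phi_B^D\|$ and $\|\phi f+\phi_A-\phi_B^D\|$ tend to zero.
\end{lemma}

Take the two-mode solution
\begin{equation}
g=\tfrac12\big(1-fe^{-i\lambda t}\big),\qquad\eta\le\lambda t\le\pi-\eta,
\label{eq:twomode}
\end{equation}
with $\eta>0$ small. The imaginary parts of $g$ and of $e^{i\lambda t}g$ give $|g|\ge\frac12\sin\eta\,\max(1,|f|)$. Therefore
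\begin{equation}
\Big|\frac{I'}{2I}-\alpha\sigma\Big|=\Big|\mathrm{Re}\frac{g'}{g}\Big|\le\frac{C}{L\sin\eta}
\label{eq:sign}
\end{equation}
away from the finitely many cusps. For large $L$ this is less than $\alpha$. Then $\sgn I'=\sigma$ on the whole line, and $\psi$ is an exact solution of the \emph{nonlinear} equation. Its energy $E_0$ equals the quadratic form of the frozen, time-independent Hamiltonian, so it is conservative.

By Lemma~\ref{lem:mode}, up to an error that vanishes in $H^1$ uniformly in $t$,
\begin{equation}
\psi=e^{i(\alpha^2-\lambda/2)t}\Big[\cos\frac{\lambda t}{2}\,\phi_A+i\sin\frac{\lambda t}{2}\,\phi_B^D\Big].
\end{equation}
Choose $\eta$ small and then $L$ large. Shifting the origin of time and the overall phase gives Eq.~\eqref{eq:rabi} with $T=(\pi-2\eta)/\lambda$. Finally, Theorem~\ref{th:gs} lets us choose $\phi_B$ with a different peak height from $\phi_A$. Since $\max|\psi|\le\|\psi\|$, the solution then ends a fixed distance from the orbit of $\phi_A$, however small $\varepsilon$ is. This proves Theorem~\ref{th:inst}.

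Appendix~\ref{app:ext} gives two extensions. In every dimension, radial solutions with zero momentum move almost all the power of the cusp into a distant shell. On a lattice, classical solutions move it to a distant copy of the cusp. The instability is thus not an artefact of the weak formulation.

The transfer is necessarily slow. Let $F(t,x)=\int_{-\infty}^xI\,dz$. The continuity equation reads $\partial_tF=-2\rho j$, so Eq.~\eqref{eq:square} gives
\begin{equation}
\int|F(t,x)-F(0,x)|\,dx\le2|t|\sqrt{M(E_0+\alpha^2M)}
\end{equation}
for every conservative solution. States near the minimum energy therefore look stationary for a long time.

\subsection{Flat-top beams and dark states}

The ideal model has stationary states close to any sufficiently gentle profile. Suppose $U>0$ and $|U'|\le\alpha U$. Divide the line into intervals of length $\delta$. On each, replace $\ln U$ by one rising and one falling segment, of slopes $\pm\alpha$, with the same end values. The result has the form~\eqref{eq:saw} and satisfies
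\begin{equation}
e^{-\alpha\delta}U\le\phi\le e^{\alpha\delta}U .
\end{equation}
Conversely, any pointwise limit of the functions~\eqref{eq:saw} obeys $|U'|\le\alpha U$.

Flat-top beams whose edges obey this bound are therefore uniform limits of ground states, and Theorem~\ref{th:inst} converts a cusp into such a beam. Dips on a uniform background are approximated in the same way, with compactly supported $\chi$ in Eq.~\eqref{eq:weak}.

An exactly flat plateau behaves differently. For $w>0$, linearizing about a uniform intensity $I$ gives
\begin{equation}
\Omega^2=k^4\,(1-2\alpha I/w)
\end{equation}
for perturbations of wave number $k$ and frequency $\Omega$. This is the weakly nonlocal relation of Ref.~\cite{KBRW} without its Kerr term. In the continuum model, the absence of modulational instability reported in Ref.~\cite{CL} thus requires $I\le w/2\alpha$.

\subsection{Ground states of the regularized model}

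\begin{theorem}\label{th:reg}
There is an absolute constant $m_c$, with $0<m_c<1.55$, such that the following hold for all $\alpha,w>0$.

(i) A ground state of power $M$ exists if and only if $M\ge m_cw/\alpha^2$.

(ii) It is unique up to translation and phase. Its intensity has a single maximum, higher than $w/2\alpha$, at which the slope is discontinuous.

(iii) It is orbitally stable.

(iv) As $w\to0$ at fixed $\alpha$ and $M$, the centred positive ground state converges in $H^1$ to $\sqrt{\alpha M}\,e^{-\alpha|x|}$, and its energy is
\begin{equation}
E_{\min}(M)=-\alpha^2M+(\ln2)\,w\ln\frac{\alpha^2M}{w}+O(w).
\label{eq:asym}
\end{equation}
\end{theorem}

Measure $x,t,I,M,E_w$ in units of $1/\alpha,\ 1/\alpha^2,\ w/\alpha,\ w/\alpha^2,\ w$, respectively. This sets $\alpha=w=1$, and we write $E$ for the energy. For $y>0$ define
\begin{equation}
G=\ln\cosh y,\qquad s=\tanh y,\qquad h=s-\frac Gy=\frac1y\int_0^yz\,s'(z)\,dz .
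\end{equation}
Then $yh'=ys'-h$. Since $s'$ decreases, we also have $2h>ys'$ and $s>ys'$.

\subsubsection{The soliton family}

For $\mu>0$ we have $E+\mu M=\int[j^2+\ell_\mu(I,|I'|)]dx$, where
\begin{equation}
\ell_\mu(I,y)=\frac{y^2}{4I}-G(y)+\mu I
\end{equation}
and the integrand is zero where $I=0$. The least cost of changing the intensity by $dI$ is $p_\mu(I)|dI|$, with
\begin{equation}
p_\mu(I)=\min_{y>0}\frac{\ell_\mu(I,y)}{y}.
\end{equation}
To find the minimum, put
\begin{equation}
q=\sqrt{h^2+\mu},\qquad u=h+q,
\end{equation}
so that $u$ is the positive root of $u^2-2hu=\mu$. The quantity $y^2\partial_y(\ell_\mu/y)=y^2/4I-yh-\mu I$ decreases with $I$ and vanishes at $I=y/2u$. Moreover
\begin{equation}
\frac{\partial}{\partial y}\frac{y}{2u}=\frac{u-ys'}{2uq}>0,
\end{equation}
because $u>2h>ys'$. As $u$ is bounded, the relation $I=y/2u$ has a smooth increasing inverse $y=Y_\mu(I)$ on $I>0$, and this is the unique minimizer. At $y=Y_\mu(I)$,
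\begin{equation}
p_\mu=u-s,\qquad\partial_Ip_\mu=\frac{\mu-u^2}{y}=-\frac hI,\qquad\partial_\mu p_\mu=\frac1{2u}.
\label{eq:p}
\end{equation}

The sign of $u-s$ is that of $\mu-\nu(y)$, where $\nu=s^2-2hs$. Since $\nu'=2h(s-ys')/y>0$, the function $\nu$ increases from $0$ to $1$. For $0<\mu<1$ we can therefore define $y_0(\mu)$ and $I_0(\mu)$ by
\begin{equation}
\nu(y_0)=\mu,\qquad I_0=\frac{y_0}{2\tanh y_0}.
\end{equation}
Then $p_\mu>0$ on $(0,I_0)$ and $p_\mu(I_0)=0$. The function $I_0(\mu)$ increases from $1/2$ to $\infty$.

Define the profile $Q_\mu=\sqrt I$ by the quadrature
\begin{equation}
|x|=\int_{I}^{I_0}\frac{dJ}{Y_\mu(J)} .
\label{eq:Q}
\end{equation}
It is positive and decays exponentially, because $Y_\mu(I)\sim2\sqrt\mu\,I$ as $I\to0$. At the origin $I'$ jumps from $y_0$ to $-y_0$.

The field $e^{i\mu t}Q_\mu$ is a solution if $(Q_\mu'/Q_\mu-\sigma)'=\mu-(Q_\mu'/Q_\mu)^2$ as distributions. Here $Q_\mu'/Q_\mu-\sigma=-\sgn(x)\,p_\mu(I)$. This is continuous at the origin, and by Eq.~\eqref{eq:p} its derivative elsewhere is $\mu-u^2$, as required.

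The power $m$ and energy $e$ of $Q_\mu$ are
\begin{equation}
m(\mu)=\int_0^{I_0}\frac{dI}{u},\qquad e(\mu)=S(\mu)-\mu m(\mu),\qquad S(\mu)=2\int_0^{I_0}p_\mu\,dI .
\label{eq:me}
\end{equation}
Equation~\eqref{eq:p} gives $S'=m$, and hence $e'=-\mu m'$. The trial value $y=2\sqrt\mu\,I$ gives $p_\mu\le\sqrt\mu$, so $S\to0$ as $\mu\to0$. We need two further facts, proved in Appendices~\ref{app:curve} and~\ref{app:comp}.

\begin{lemma}\label{lem:curve}
There is a $\mu_c\in(0,1)$ such that $e(\mu)\le0$ exactly when $\mu\ge\mu_c$. On $[\mu_c,1)$ we have $m'>0$, and $m\to\infty$ as $\mu\to1$.
\end{lemma}

\begin{lemma}\label{lem:comp}
Suppose that $M[\psi_n]\to m(\mu)$, $\max|\psi_n|^2\to I_0(\mu)$ and $\limsup E[\psi_n]\le e(\mu)$. Then $\psi_n\to Q_\mu$ in $H^1$ after suitable translations and phase rotations.
\end{lemma}

The threshold in Theorem~\ref{th:reg} is $m_c=m(\mu_c)$.

\subsubsection{Threshold and uniqueness}

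Let $\psi$ be any field of power $M>0$, translated so that $I$ is largest at $x=0$. If $I(0)\le1/2$, then $E>0$, because $G(y)<y^2/2$ for $y\ne0$.

Otherwise we let the field choose its own multiplier: define $\mu_*$ by $I_0(\mu_*)=I(0)$. Then $p_{\mu_*}(I)\ge0$ everywhere, and $-\int\sgn(x)\,p_{\mu_*}(I)I'dx=S(\mu_*)$. This gives the identity
\begin{align}
E+\mu_*M-S(\mu_*)={}&\int j^2dx+\int\big[\ell_{\mu_*}(I,|I'|)-p_{\mu_*}(I)|I'|\big]dx\nonumber\\
&+\int p_{\mu_*}(I)\big[\,|I'|+\sgn(x)I'\,\big]dx .
\label{eq:cal}
\end{align}
All three integrands are nonnegative. The energy is thus bounded below by a function of the peak intensity and the power alone:
\begin{equation}
E\ge\Phi_M(\mu_*),\qquad\Phi_M(\mu)=S(\mu)-\mu M .
\label{eq:bound}
\end{equation}

Now $\Phi_M(0^+)=0$, and $\Phi_M'=m-M$ is positive near $\mu=1$. So if $\Phi_M\le0$ anywhere in $(0,1)$, it attains its minimum there. Every minimum point then has $m(\mu)=M$ and $e(\mu)=\Phi_M(\mu)\le0$. By Lemma~\ref{lem:curve}, there is exactly one such $\mu$ if $M\ge m_c$ and none if $M<m_c$.

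For $M<m_c$ it follows that every field has $E>0$. Spreading a beam gives $E\to0$, so there is no ground state.

For $M\ge m_c$, let $\mu\ge\mu_c$ solve $m(\mu)=M$. Then $\Phi_M(\mu)=e(\mu)\le0$, so $\mu$ is the unique minimum point of $\Phi_M$. By Eq.~\eqref{eq:bound}, $Q_\mu$ is a ground state and every ground state has peak intensity $I_0(\mu)$. Lemma~\ref{lem:comp}, applied to a constant sequence, gives uniqueness. This proves (i) and (ii). The bound on $m_c$ is proved in Appendix~\ref{app:curve}.

\subsubsection{Stability}

We prove stability for every $Q_\mu$ with $m'(\mu)>0$, which includes all ground states. Such a $\mu$ is a strict local minimum point of $\Phi_{m(\mu)}$.

Let $\psi_n$ be conservative solutions with $\psi_n(0)\to Q_\mu$ and powers $M_n$. Their peak intensities are continuous in time, and so are the associated multipliers $\mu_n(t)$. Equation~\eqref{eq:bound} gives
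\begin{equation}
\Phi_{M_n}(\mu_n(t))\le E[\psi_n(0)]\longrightarrow\Phi_{m(\mu)}(\mu).
\end{equation}
For any small $\eta>0$ and all large $n$, both values $\Phi_{M_n}(\mu\pm\eta)$ exceed $E[\psi_n(0)]$. Since $\mu_n(0)\to\mu$, the multiplier $\mu_n(t)$ can never leave $(\mu-\eta,\mu+\eta)$. Lemma~\ref{lem:comp} therefore applies to $\psi_n(t_n)$ for any choice of times $t_n$. This proves (iii).

The argument uses only continuity in time and the two conservation laws. It therefore also applies when Eq.~\eqref{eq:nlse} is projected onto wave numbers $|k|\le\Lambda$, as in a spectral scheme. The projected equation has a locally Lipschitz vector field on band-limited $L^2$ functions and conserves $M$ and $E$, so it has a unique global solution for all such data. Those data within $\delta$ of $Q_\mu$ stay within $\varepsilon$ of its orbit forever, with $\delta$ independent of $\Lambda$.

\subsubsection{The limit $w\to0$}

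In scaled units this is the limit $m\to\infty$, or $y_0\to\infty$. Writing $m=\int d(I^2)/y$ and integrating by parts gives
\begin{equation}
4m=\frac{y_0}{s(y_0)^2}+\int_0^{y_0}\frac{dy}{u^2}.
\label{eq:m}
\end{equation}
We have $h\le\min(y/2,\,y^{-1}\ln2)$, and $yh\to\ln2$ exponentially fast. Thus $1-\mu=2y_0^{-1}\ln2+O(e^{-y_0})$ and $u=1+O(h+1/y_0)$. Equation~\eqref{eq:m} then gives $m=y_0/2+O(\ln y_0)$, so
\begin{equation}
\frac{de}{dm}=-\mu=-1+\frac{\ln2}{m}+O\Big(\frac{\ln m}{m^2}\Big).
\end{equation}
Integrating and restoring units yields Eq.~\eqref{eq:asym}.

The local decay rate of $Q_\mu$ is $u$. It lies in $[\sqrt\mu,2]$, and it tends to $1$ uniformly wherever $I/I_0$ is bounded away from zero. Also $I_0/m\to1$. Dominated convergence gives $Q_\mu/\sqrt m\to e^{-|x|}$ in $H^1$, which completes (iv).

By Eq.~\eqref{eq:asym}, dividing the soliton into two distant halves costs
\begin{equation}
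2E_{\min}(M/2)-E_{\min}(M)=(\ln2)\,w\ln(\alpha^2M/w)+O(w).
\end{equation}
This cost vanishes as $w\to0$, where Theorem~\ref{th:inst} shows that the division can take place.

\section{Conclusion}

The ideal topological nonlinearity fixes the total length of the barcode of a ground state and nothing else about it. Exact solutions connect arbitrarily small neighbourhoods of any two ground states, up to translation. A response of finite width removes the degeneracy and stabilizes a single cusp without rounding its tip. The width $w$, used in Ref.~\cite{CL} to control the simulations, therefore sets the threshold power, the least peak intensity and the energy needed to split the soliton.

The results have two limits. First, we have not proved that the continuum equation has a solution for every initial condition, and related equations with sign-changing dispersion are ill-posed~\cite{Ian}. Theorem~\ref{th:reg}(iii) covers every conservative solution that exists, and it is unconditional for the band-limited equation.

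Second, the solutions of Theorem~\ref{th:inst} are constructed on finite time intervals, and their cusps are immobile and slightly asymmetric. Such cusps act as small sources of momentum, which Eq.~\eqref{eq:weak} permits. The sources cancel in total for the radial solutions. Whether the instability survives if momentum balance is imposed at each cusp as an extra condition remains open.

\appendix

\section{Analytical Methods}

\subsection{The tunnelling mode}\label{app:mode}

We prove Lemma~\ref{lem:mode}. Let all cusps of $\phi_A$ and $\phi_B$ lie in $(-R,R)$. The neck carries power $O(a^2L)$ and the discarded tails carry $O(a^2)$. Since $|\phi'|=\alpha\phi$, it follows that $\|\phi-\phi_A-\phi_B^D\|\to0$ and $\int\phi^2dx\to2$.

\emph{Eigenvalue.} The operator $\phi\mathcal L\phi^{-1}=-\partial_x^2+\alpha\sigma'+\alpha^2$ has finitely many delta potentials, so its essential spectrum is $[\alpha^2,\infty)$. Its lowest eigenvalue, zero, is simple. Take a trial function $g$ equal to $-1$ left of the neck, equal to $+1$ right of it, and linear on it. Then $\int\phi^2g'^2dx\le Ca^2/L$, while $\int\phi^2g\,dx\to0$ and $\int\phi^2g^2dx\to2$. The min--max principle gives a second eigenvalue
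\begin{equation}
0<\lambda\le Ca^2/L .
\end{equation}
Its eigenfunction has $\int\phi^2f\,dx=0$, and we normalize it by $\int\phi^2f^2dx=\int\phi^2dx$. By Sturm's theorem $f$ has exactly one zero. We take $f$ positive to the right of it.

\emph{Slope.} Integrating the eigenvalue equation gives
\begin{equation}
\phi^2f'=\lambda\int_x^\infty\phi^2f\,dz=-\lambda\int_{-\infty}^x\phi^2f\,dz .
\label{eq:flux}
\end{equation}
So $f$ is increasing, and $\phi^2f'\le C\lambda$ by the Cauchy--Schwarz inequality. For large $L$ we have $\phi\ge a$ on $[-R,D+R]$, and hence $f'\le C/L$ there. Outside this interval $\phi$ and $\phi f$ are pure exponentials with decay rates $\alpha$ and $\sqrt{\alpha^2-\lambda}$. There $|f'/f|\le\lambda/\alpha$. This proves Eq.~\eqref{eq:slope}.

\emph{Limit.} The function $f$ varies by $O(1/L)$ on $[-R,R]$ and on $[D-R,D+R]$, so the normalization bounds it on both. By monotonicity it is bounded between them, and outside it grows at a rate of at most $\lambda/\alpha$. Along a subsequence, $f(0)\to c_A$ and $f(D)\to c_B$. Dominated convergence around each profile, together with the vanishing power of the neck, gives
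\begin{equation}
\phi f-c_A\phi_A-c_B\phi_B^D\to0\quad\text{in }L^2 .
\end{equation}
The derivatives converge in the same way, since $(\phi f)'=\alpha\sigma\phi f+\phi f'$ and $\int\phi^2f'^2dx=\lambda\int\phi^2dx\to0$. Orthogonality and normalization give $c_A+c_B=0$ and $c_A^2+c_B^2=2$. As $f$ is increasing, $c_A=-1$ and $c_B=1$ for every such subsequence. This proves the lemma.

\subsection{Radial and lattice versions}\label{app:ext}

In $d\ge1$ dimensions take the potential $\alpha\nabla\cdot(\nabla I/|\nabla I|)$. Equation~\eqref{eq:square} holds with gradients, so $e^{-\alpha r}$ is a ground state, where $r=|x|$. For radial fields the equation is again linear as long as $\sgn\partial_rI$ is unchanged. Now $\mathcal Lg=-W^{-1}(Wg')'$ on $r>0$, with $W=r^{d-1}\phi^2$ and $g$ regular at the origin. The extra Coulomb term $\alpha(d-1)\sigma/r$ in the potential does not alter the essential spectrum.

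Let $\phi=e^{-\alpha r}$ on $[0,L]$ and place the neck on $[L,2L]$. Then let $\phi$ rise at rate $\alpha$ until $r=D$ and decay at rate $\alpha$ afterwards. Choose $D$ so that this shell has the same power as the core. For large $L$ we have $W\ge W(L)$ on $[1,D]$ and $W\le CW(L)$ on the neck. As above, $\lambda\le CW(L)/L$, $f$ is increasing, and $f'\le C/L$ on $[1,D]$. On $[0,1]$, the identity $Wf'=-\lambda\int_0^rWf\,dz$ gives $f'\le C\lambda\max_{[0,1]}|f|$. Hence $f$ is bounded and $f'\le C\lambda$ there.

For $r>D$ we have $-2\alpha\le W'/W\le-3\alpha/2$. Where $f>0$, the ratio $v=f'/f$ therefore satisfies
\begin{equation}
v'\ge\tfrac32\alpha v-v^2-\lambda .
\end{equation}
Once $\lambda<\alpha^2/2$, the right-hand side is positive for $\lambda/\alpha\le v\le\alpha$. If $v$ ever exceeded $\lambda/\alpha$, it would eventually stay above $\alpha$, and $Wf^2$ would not be integrable. Thus $v\le\lambda/\alpha$, which also excludes a zero of $f$ beyond $D$.

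Equation~\eqref{eq:slope} follows. The limit argument above gives $f\to-1$ on the core and $f\to1$ on the shell. Equations~\eqref{eq:twomode} and~\eqref{eq:sign} then give radial conservative solutions that start arbitrarily near the cusp and leave an arbitrarily small fraction of the power in the core.

The lattice model is
\begin{equation}
i\dot\psi_n=2\psi_n-\psi_{n+1}-\psi_{n-1}+\alpha(\sigma_n-\sigma_{n-1})\psi_n,\qquad\sigma_n=\sgn(I_{n+1}-I_n),
\end{equation}
with energy $E=\sum_n(|\psi_{n+1}-\psi_n|^2-\alpha|I_{n+1}-I_n|)$. Put $\sinh\gamma=\alpha$. Taking either sign for $\sigma_n$ at a tie,
\begin{equation}
E+2(\cosh\gamma-1)M=\sum_n\big|e^{-\gamma\sigma_n/2}\psi_{n+1}-e^{\gamma\sigma_n/2}\psi_n\big|^2 .
\end{equation}
The ground states thus obey $\phi_{n+1}=e^{\pm\gamma}\phi_n$. Join $e^{-\gamma|n|}$ to $e^{-\gamma|n-3L|}$ by an alternating neck on $L\le n\le2L$, at the level $a=e^{-\gamma L}$. Equation~\eqref{eq:flux} becomes $\phi_n\phi_{n+1}(f_{n+1}-f_n)=\lambda\sum_{k>n}\phi_k^2f_k$, and $f_{n+1}/f_n=1+O(\lambda)$ in the two outer tails. With sums in place of integrals, the three steps of Appendix~\ref{app:mode} are otherwise unchanged. They give $|g_{n+1}/g_n-1|\le C/(L\sin\eta)$. Once this is below $1-e^{-\gamma}$, no $\sigma_n$ changes, and Eq.~\eqref{eq:twomode} transfers the power from one cusp to the other.

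\subsection{The power curve}\label{app:curve}

We prove Lemma~\ref{lem:curve} by showing that $e>0$ on an initial range of $\mu$ and that $m$ is convex on the rest.

The product $Ip_\mu$ vanishes at $0$ and at $I_0$, so Eq.~\eqref{eq:p} gives $\int_0^{I_0}(p_\mu-h)\,dI=0$. Also $\mu/u=u-2h=p_\mu+s-2h$. Substituting both into Eq.~\eqref{eq:me},
\begin{equation}
e(\mu)=\int_0^{I_0}(3h-s)\,dI .
\end{equation}
The function $y(3h-s)=2ys-3G$ starts at zero and tends to $-\infty$. Its derivative, $(2y-\sinh y\cosh y)/\cosh^2y$, changes sign once, from positive to negative. So $3h-s$ has a single positive zero $y_1$, and $e>0$ for $\mu\le\mu_1=\nu(y_1)$.

At $y=\ln5$ we have $\cosh y=13/5$ and $s=12/13$, which gives
\begin{equation}
1.48<ys<1.49,\qquad yh>0.53,\qquad y^2s'<0.39 .
\end{equation}
Hence $y_1>\ln5$. Now $yh$ is increasing, and $y^2s'$ decreases wherever $ys>1$. Therefore
\begin{equation}
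3h\le s\quad\text{and}\quad\frac{ys'}{h}<\frac{0.39}{0.53}<\frac34\qquad(y\ge y_1).
\label{eq:ineq}
\end{equation}

Next differentiate Eq.~\eqref{eq:m}. We use $\partial_\mu u=1/2q$ and $y_0'=1/\nu'(y_0)$, and that $u=s$ and $q=s-h$ at $y_0$. The results are
\begin{align}
4m'&=\frac{y}{hs^3}\bigg|_{y_0}-\int_0^{y_0}\frac{dy}{u^3q},\\
4m''&=\frac{y_0'}{hs^3}\Big[2-\frac{ys'}{h}-\frac{3ys'}{s}-\frac{h}{s-h}\Big]\bigg|_{y_0}
+\int_0^{y_0}\Big(\frac{3}{2u^4q^2}+\frac{1}{2u^3q^3}\Big)dy .
\end{align}
For $y_0\ge y_1$, Eq.~\eqref{eq:ineq} shows that the bracket exceeds $2-\frac34-\frac34-\frac12=0$. Thus $m$ is strictly convex on $[\mu_1,1)$. Also $m\ge y_0/4\to\infty$ as $\mu\to1$.

Consequently there is a $\mu_2\in[\mu_1,1)$ with $m'<0$ on $[\mu_1,\mu_2)$ and $m'>0$ on $(\mu_2,1)$. Since $e'=-\mu m'$, the energy stays positive up to and including $\mu_2$, and then decreases strictly to $-\infty$. Its unique zero $\mu_c>\mu_2$ has the stated properties.

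To bound $m_c$, take the trial field $\sqrt{\kappa M}\,e^{-\kappa|x|}$ with $2\kappa^2M=3$. Its energy is $3/2-\Gamma/\kappa$, where $\Gamma=\int_0^3G(y)\,dy/y$. The integrand equals $\int_0^1\tanh(zy)\,dz$ and is concave. The trapezoidal rule with unit step is therefore a lower bound:
\begin{equation}
\Gamma\ge G(1)+\tfrac12G(2)+\tfrac16G(3)>1.48 .
\end{equation}
The energy is negative when $M>27/(8\Gamma^2)$, so $m_c<1.55$.

\subsection{Compactness}\label{app:comp}

We prove Lemma~\ref{lem:comp}. It suffices to find a convergent subsequence of any subsequence.

With $K=\int|\psi'|^2dx$ we have $E\ge K-2\sqrt{KM}$, so $\psi_n$ is bounded in $H^1$. Translate each peak to the origin. Along a subsequence, $\psi_n\to\psi$ weakly in $H^1$ and locally uniformly. The limit has $I\le I(0)=I_0(\mu)$. The multipliers $\mu_n$ of $\psi_n$ tend to $\mu$, so all three integrals in Eq.~\eqref{eq:cal} tend to zero.

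The function $\ell_\mu(I,y)-p_\mu(I)y$ is jointly continuous for $I>0$ and $y\ge0$. It vanishes only at $y=Y_\mu(I)$ and grows quadratically in $y$. On each compact interval where $I>0$, the second integral therefore forces $|I_n'|\to Y_\mu(I)$ in measure. The convergence also holds in $L^1$, because $I_n'$ is bounded in $L^2$.

Where $0<I<I_0$ we have $p_\mu(I)>0$, so the third integral fixes the sign: $I'=-\sgn(x)Y_\mu(I)$. On the sets $\{I=0\}$ and $\{I=I_0\}$, $I'=0$ almost everywhere. Hence $I$ is monotone on each half-line. It consists of a plateau at height $I_0$, of some length $\Delta\ge0$, joined to the two flanks of Eq.~\eqref{eq:Q}.

Fatou's lemma gives $m(\mu)+\Delta I_0\le m(\mu)$, so $\Delta=0$. Thus $|\psi|=Q_\mu$. No power is lost in the limit, and so $\psi_n\to\psi$ in $L^2$.

It follows that $I_n'=2\,\mathrm{Re}(\psi_n^*\psi_n')$ has uniformly small $L^1$ tails, so $|I_n'|\to|I'|$ in $L^1(\mathbb R)$. Since $G$ is Lipschitz, $\int G(|I_n'|)dx\to\int G(|I'|)dx$. The hypothesis on the energy now gives
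\begin{equation}
\limsup_n\int|\psi_n'|^2dx\le\int Q_\mu'^2\,dx=\int\big(|\psi'|^2-j^2\big)dx .
\end{equation}
By weak lower semicontinuity, $j=0$ and the convergence is strong in $H^1$. As $Q_\mu>0$, the phase of $\psi$ is constant. This proves the lemma.

\end{document}
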